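\documentclass{amsart}

\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The equicharacteristic Euler--Poincar\'e bound]{A short proof of the equicharacteristic Euler--Poincar\'e bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Extending work of R.~Pink, C.~A.~Miller proved a lower bound for the Euler
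characteristic of an \'etale $\mathbb{F}_{p^r}$-sheaf on a curve of
characteristic $p$. Its local terms are the ``minimal root indices'' of the
sheaf. We give a short proof of this bound in its full generality, without
the Riemann--Hilbert correspondence.

After extending scalars, we embed the sheaf in a vector bundle of
equivariant functions on a Galois cover. The quotient has no global
sections, because regular functions on a projective curve are constant. A
valuation argument shows that the stalks of the bundle are dual to the
minimal roots, and the bound follows from Riemann--Roch.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of paper}

Let $Y$ be a smooth projective curve over an algebraically closed field $k$
of characteristic $p>0$. For a prime $\ell\neq p$, the
Grothendieck--Ogg--Shafarevich formula computes the Euler characteristic of
a constructible $\mathbb{F}_\ell$-sheaf on $Y$ from the genus, the rank, and
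local conductors. No such formula exists for $\ell=p$: the constant sheaf
$\mathbb{F}_p$ has Euler characteristic $0$ on an ordinary elliptic curve
and $1$ on a supersingular one.

Pink proposed looking for an inequality instead, and proved one under
restrictions on the wild ramification (Theorem~0.2 in \cite{pink}). Miller
removed the restrictions (subsection~4.4 of \cite{millerarxiv}; see also
\cite{millerant}). His result is the following.

\begin{theorem}[Miller]
\label{mainquoted}
Let $Y$ be a smooth projective $k$-curve of genus $g$, and let $q$ be a
power of $p$. Suppose that $N$ is a constructible \'etale sheaf of
$\Fq$-vector spaces on $Y$, of generic rank $n$, and that every section of
$N$ has open support. Then
\begin{equation}
\label{bound}
\chi(Y,N)\ \geq\ (1-g)n-\sum_{y\in Y(k)}\fC\left(N_{(y)}\right).
\end{equation}
\end{theorem}

Here $\fC(N_{(y)})$ is the minimal root index of $N$ at $y$, which is
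recalled in Definition~\ref{rootdef}.

The only earlier proof known to us is Miller's. It first constructs a
Riemann--Hilbert correspondence between $\Fq$-sheaves and unit Frobenius
modules, locally and then globally. It takes the existence of roots from
Emerton and Kisin \cite{ek} and the existence of minimal roots from Blickle
\cite{blickleint}. It then resolves $N$ by the operator $1-F$ on the dual of
a root, and applies the structure theory of Frobenius-linear maps to
cohomology.

The proof below needs none of these steps. It uses Galois descent for vector
spaces, Riemann--Roch, and the formal properties of \'etale sheaves. Choose
a Galois cover $X\to Y$ on which $N$ becomes generically constant, with
fiber $V$. Sections of $k\otimes N$ are equivariant \emph{locally constant}
functions on $X$, with values in $k\otimes V$, whose value at each point
lies in the stalk of $k\otimes N$. Replacing ``locally constant'' by
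``regular'' defines a vector bundle $\cE$ on $Y$. Two facts about $\cE$
give the theorem.
\begin{enumerate}
\item The quotient $\cE/(k\otimes N)$ has no nonzero global section. Hence
$\chi(Y,N)\geq\chi(Y,\cE)$ (Proposition~\ref{comparison}). Frobenius plays
no part in this step.
\item The dual of each stalk $\cE_y$ is the minimal root at $y$
(Theorem~\ref{minroot}). Hence $\deg\cE=-\sum\fC(N_{(y)})$. The existence
of minimal roots is proved at the same time.
\end{enumerate}

Section~\ref{rootsection} recalls the definition of $\fC$ and restates it in
terms of linear algebra. Section~\ref{localsection} finds the minimal root.
Section~\ref{globalsection} constructs $\cE$, proves
Theorem~\ref{mainquoted}, and ends with two examples.

\subsection{Further directions}

Among the questions in subsection~1.2 of \cite{millerarxiv} are how to read
off $\fC$ from the local Galois representation, and when \eqref{bound} is an
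equality. Corollary~\ref{galoisformula} answers the first: up to an
elementary term, $\fC$ is the invariant $\mathbf{v}$ of the wild McKay
correspondence \cite{wy}. Computations of $\mathbf{v}$ therefore give
explicit cases of \eqref{bound}. We do not settle the second question. The
difference between the two sides of \eqref{bound} is the codimension of
$k\otimes H^1(Y,N)$ in $H^1(Y,\cE)$, and Example~\ref{wildexample} shows
that it is unbounded even in rank two on the projective line.

\subsection{Acknowledgements}

The plan of comparing $N$ with a coherent sheaf and applying Riemann--Roch
is that of Pink and Miller. (Our account of \cite{pink} relies on
\cite{millerarxiv}.) The bundle $\cE$ turns out to be the dual of Miller's
global minimal root, and the degree computation at the end of the proof is
his.

Roots were introduced by Lyubeznik \cite{lyubeznik}, who found minimal roots
over complete regular local rings. Blickle extended this to $F$-finite
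regular rings \cite{blickleint,blicklemin}. The lattice of
Section~\ref{localsection} is a modification of the ``tuning submodule'' of
Yasuda and Wood \cite{wy}, whose determinant goes back to Fr\"ohlich's
module resolvent (see \cite{yasuda}). Sorting vectors according to whether
their Frobenius iterates stay bounded or tend to zero is a familiar device
in the theory of \'etale $\varphi$-modules \cite{fontaine,colmez}; compare
also the maximal integral models in Section~4 of \cite{gazda}. Finally,
Lemma~\ref{liouville} is a form of the classical fact that
$k\otimes_{\mathbb{F}_p}H^1(X,\mathbb{F}_p)$ injects into $H^1(X,\cO_X)$
(see \cite{serre}). No result from these sources is used in the proof.

\subsection{Notation and conventions}

Fix $q=p^r$ and regard $\Fq$ as a subfield of $k$. Unmarked tensor products
are over $\Fq$. We write $F$ for the $q$th-power map, which is $F^r$ in
\cite{millerarxiv}. Curves are connected, and covers of curves may be
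ramified. An underline denotes a constant sheaf.

Sheaves and stalks are taken in the \'etale topology. Thus for $y\in Y(k)$
the ring $\cO_{Y,y}$ is a Henselian discrete valuation ring with residue
field $k$. The pullback of $N$ to its spectrum is $N_{(y)}$. As in
\cite{millerarxiv}, $\chi$ means $\dim H^0-\dim H^1$, with dimensions taken
over $\Fq$ for constructible sheaves and over $k$ for coherent ones. (The
higher cohomology groups vanish.)

We use the following standard facts (Chapters~II and III of \cite{milne}).
Passing from a coherent sheaf to its \'etale sheaf is exact and preserves
cohomology. For a finite morphism $\pi$, one has
$(\pi_*Q)_y=\prod_{\pi(x)=y}Q_x$. Cohomology on $Y$ commutes with direct
sums, so that $H^i(Y,k\otimes N)=k\otimes H^i(Y,N)$.

\section{Frobenius modules and roots}
\label{rootsection}

In this section and the next, let $A=\cO_{Y,y}$, with uniformizer $t$ and
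fraction field $K$. Let $M$ be a constructible $\Fq$-sheaf on $\Spec A$, of
generic rank $n$, whose sections have open support.

\subsection{The minimal root index}

The map $F$ on the structure sheaf acts on the $A$-module
\[
W=\Hom_{\Fq}\left(M,\cO_{\Spec A}\right).
\]
If $P$ is a submodule of an $A$-module on which $F$ acts, let $P_m$ denote
the $A$-span of $F^m(P)$. The following definition is from subsections~3.4
and 3.5 of \cite{millerarxiv}.

\begin{definition}
\label{rootdef}
A \textnormal{root} of $W$ is a finitely generated $A$-submodule $R$ such
that $R\subseteq R_1$ and $W=\sum_{m\geq0}R_m$. It is \textnormal{minimal}
if it is contained in every root. If $R$ is the minimal root, the
\textnormal{minimal root index} of $M$ is
\[
\fC(M)=\frac{\dim_k(R_1/R)}{q-1}.
\]
\end{definition}

For any root $R$, applying $F^m$ to $R\subseteq R_1$ gives
$R_m\subseteq R_{m+1}$. So each element of $W$ lies in $R_m$ for all large
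$m$.

\subsection{Lattices and duality}
\label{latticesubsection}

An \'etale sheaf on $\Spec A$ amounts to its closed stalk, its geometric
generic stalk with the Galois action, and a specialization map from the
former to the invariants of the latter. Morphisms are compatible pairs of
maps (Chapter~II, \S3 of \cite{milne}). The two stalks of $\cO_{\Spec A}$
are $A$ and $K^{sep}$. Call those of $M$ respectively $S$ and $V$. Choose a
finite Galois extension $K'/K$ such that the action on $V$ factors through
$I=\mathrm{Gal}(K'/K)$. The hypothesis on supports makes the specialization
map injective, so $S\subseteq V^I$.

For a finite-dimensional representation $T$ of $I$ over $\Fq$, Galois
descent says that
\begin{equation}
\label{descent}
K'\otimes_K(K'\otimes T)^I=K'\otimes T.
\end{equation}
Let $V^*$ be the $\Fq$-dual of $V$, and put
\[
D=(K'\otimes V)^I,\qquad D^*=(K'\otimes V^*)^I=\Hom_{\Fq[I]}(V,K').
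\]
By \eqref{descent}, these are $K$-vector spaces of dimension $n$, and the
$K'$-bilinear pairing between $K'\otimes V^*$ and $K'\otimes V$ restricts to
a perfect pairing $D^*\times D\to K$. The map $F$ acts on all these spaces
through the factor $K'$, and $\langle Fw,Ff\rangle=\langle w,f\rangle^q$.
We have $S\subseteq D$, and the description of morphisms above gives
\begin{equation}
\label{Wformula}
W=\{w\in D^* : \langle w,S\rangle\subseteq A\}.
\end{equation}
Since $S$ is finite, $W$ spans $D^*$ over $K$.

A \emph{lattice} in $D$ or $D^*$ is the $A$-span of a $K$-basis. Its dual
$P^\vee$ consists of the vectors of the other space that pair with the
lattice $P$ into $A$. Duality reverses inclusions, preserves the lengths of
quotients, and satisfies $P^{\vee\vee}=P$. Since $F$ carries a pair of dual
bases to a pair of dual bases, each $P_m$ is a lattice, and
\begin{equation}
\label{dualfrob}
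(P^\vee)_m=(P_m)^\vee.
\end{equation}
Every root $R$ of $W$ is a lattice in $D^*$. Indeed, $R$ is free, its rank
is at least that of each $R_m$, and some $R_m$ contains a basis of $D^*$.

\section{A local analysis of the minimal root}
\label{localsection}

Let $B$ be the integral closure of $A$ in $K'$. It is a discrete valuation
ring, finite over $A$, and $B=k\oplus\fm$, where $\fm$ is its maximal ideal.
For $f\in B\otimes V$, let $\overline{f}\in k\otimes V$ be its reduction
modulo $\fm$. Boundedness and convergence will refer to the valuation of
$K'$.

\subsection{Construction of the minimal root}

Define
\begin{equation}
\label{Ldef}
L=\left\{f\in(B\otimes V)^I : \overline{f}\in k\otimes S\right\}.
\end{equation}
This is a finitely generated $A$-module, and any element of $D$ is carried
into it by a high power of $t$. So $L$ is a lattice in $D$. It contains $S$
and is stable under $F$.

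\begin{lemma}
\label{criterion}
An element $f\in D$ lies in $L$ if and only if, for each $w\in W$, we have
$\langle w,F^mf\rangle\in A$ for all sufficiently large $m$.
\end{lemma}

\begin{proof}
Let $f\in L$ and $w\in W$. Write $f=\overline{f}+h$ with
$h\in(\fm\otimes V)^I$. Since $F^m\overline{f}\in k\otimes S$, formula
\eqref{Wformula} gives $\langle w,F^m\overline{f}\rangle\in A$ for every
$m$. Since $F^mh\to0$, we also have $\langle w,F^mh\rangle\in A$ for large
$m$.

Conversely, suppose that $f$ satisfies the condition. By \eqref{descent},
any $\lambda\in V^*$ is a $K'$-linear combination of elements of $W$. The
sequence
\begin{equation}
\label{powers}
\langle\lambda,F^mf\rangle=\langle\lambda,f\rangle^{q^m}\qquad(m\geq0)
\end{equation}
is therefore bounded, which forces $\langle\lambda,f\rangle\in B$. Thus
$f\in B\otimes V$.

Now let $W'=(K'\otimes(V/S)^*)^I$. This is a $K$-vector space, and it is
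contained in $W$ by \eqref{Wformula}. For $w\in W'$, the condition applies
to $t^{-j}w$ for every $j$, and so $\langle w,F^mf\rangle\to0$. By
\eqref{descent}, any $\lambda\in(V/S)^*$ is a $K'$-linear combination of
elements of $W'$. For such $\lambda$ the sequence \eqref{powers} therefore
tends to $0$, which forces $\langle\lambda,f\rangle\in\fm$. Thus
$\overline{f}\in k\otimes S$.
\end{proof}

\begin{theorem}
\label{minroot}
The lattice $L^\vee$ is the minimal root of $W$, and
\[
\dim_k(L/L_1)=(q-1)\,\fC(M).
\]
\end{theorem}

\begin{proof}
From $S\subseteq L$ we get $L^\vee\subseteq W$. From $L_1\subseteq L$ and
\eqref{dualfrob} we get $L^\vee\subseteq(L^\vee)_1$. If $w\in W$, then
Lemma~\ref{criterion}, applied to the elements of a basis of $L$, shows that
$w\in(L_m)^\vee=(L^\vee)_m$ for large $m$. Hence $L^\vee$ is a root.

Let $R$ be any root, and let $f\in R^\vee$. By \eqref{dualfrob}, $F^mf$ lies
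in $(R_m)^\vee$. Each $w\in W$ lies in $R_m$ for all large $m$, and then
$\langle w,F^mf\rangle\in A$. Lemma~\ref{criterion} gives $f\in L$. Thus
$R^\vee\subseteq L$, that is, $L^\vee\subseteq R$.

Finally, $(L^\vee)_1/L^\vee=(L_1)^\vee/L^\vee$ has the same length as
$L/L_1$.
\end{proof}

\subsection{A formula for the index}

This subsection is not needed for the main theorem. Normalize the valuation
of $K'$ so that $t$ has valuation $1$. For a lattice $P\subseteq D$, write
an $A$-basis of $P$ in terms of an $\Fq$-basis of $V$, and let $\delta(P)$
be the valuation of the determinant of the resulting matrix.

\begin{corollary}
\label{galoisformula}
Let $\Xi=(B\otimes V)^I$. Then
\[
\fC(M)=\delta(L)=\delta(\Xi)+\dim_{\Fq}\left(V^I/S\right).
\]
\end{corollary}

\begin{proof}
For lattices $P'\subseteq P$ we have $\dim_k(P/P')=\delta(P')-\delta(P)$.
Since $\delta(L_1)=q\,\delta(L)$, the first equality follows from
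Theorem~\ref{minroot}. Reduction modulo $\fm$ maps $\Xi$ onto
$k\otimes V^I$, so $\Xi/L\cong k\otimes(V^I/S)$. This gives the second.
\end{proof}

After completion, $\Xi$ is the tuning submodule and $\delta(\Xi)$ is the
invariant $\mathbf{v}$ defined in Section~3 of \cite{wy}.

\section{The bound on a curve}
\label{globalsection}

Let $Y$ and $N$ be as in Theorem~\ref{mainquoted}, and let $V$ be the
geometric generic stalk of $N$. Choose a Galois cover $\pi\colon X\to Y$ of
smooth projective curves, with group $G$, such that the Galois action on $V$
factors through $G$.

\subsection{The bundle of equivariant functions}

Let $\eta$ be the inclusion of the generic point of $Y$. Since sections of
$N$ have open support, the natural map
\[
N\to\eta_*\eta^*N=(\pi_*\underline{V})^G
\]
is injective. (For the equality, note that if $U$ is \'etale over $Y$, then
$X\times_YU$ is smooth, so its connected components correspond to its
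generic points.)

Let $x\in X(k)$ lie over $y$, with stabilizer $G_x$. Since $G$ is transitive
on the fiber, evaluation at $x$ identifies the stalk of
$(\pi_*\underline{V})^G$ at $y$ with $V^{G_x}$. It identifies $N_y$ with a
subspace $S_x\subseteq V^{G_x}$. We have $S_{\sigma x}=\sigma S_x$ for
$\sigma\in G$, and $S_x=V$ for all but finitely many $x$. The constructions
of Sections~\ref{rootsection} and \ref{localsection} apply to $M=N_{(y)}$
with
\begin{equation}
\label{localdata}
B=\cO_{X,x},\qquad I=G_x,\qquad S=S_x.
\end{equation}

Define $\cE$ to be the kernel of the evaluation map
\[
(\pi_*\cO_X\otimes V)^G\longrightarrow\bigoplus_{x\in X(k)}k\otimes(V/S_x),
\]
where the summand indexed by $x$ is a skyscraper sheaf at $\pi(x)$. The
sheaf $\cE$ is coherent and torsion-free, so it is a vector bundle. It is
stable under $F$. An invariant germ at $y$ is determined by its component at
$x$, which can be any element of $(B\otimes V)^I$, and the conditions
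imposed at the various points over $y$ are equivalent to one another.
Therefore
\begin{equation}
\label{stalk}
\cE_y=L,
\end{equation}
where $L$ is the lattice \eqref{Ldef} for the data \eqref{localdata}. In
particular, $\cE$ has rank $n$.

\subsection{Cohomology and the main theorem}

\begin{lemma}
\label{liouville}
The \'etale sheaf $\cO_X/\underline{k}$ has no nonzero global section.
\end{lemma}

\begin{proof}
A global section is represented by functions $f_i\in\cO(U_i)$ on finitely
many connected \'etale $X$-schemes $U_i$ that cover $X$, such that
$\mathrm{pr}_1^*f_i-\mathrm{pr}_2^*f_j$ is locally constant on
$U_i\times_XU_j$ for all $i$ and $j$. Choose a Galois cover $Z\to X$ of
smooth projective curves such that every $k(U_i)$ embeds in $k(Z)$ over
$k(X)$. Consider the rational functions $\sigma(f_i)$ on $Z$, for all $i$
and all such embeddings $\sigma$. Any two of them differ by a constant,
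because a pair of embeddings defines a map $\Spec k(Z)\to U_i\times_XU_j$.
So they all have the same poles.

Given $z\in Z(k)$, choose a point $u$ of some $U_i$ with the same image in
$X$. The Galois group of $Z\to X$ is transitive on fibers, so there is an
embedding $\sigma$ of $k(U_i)$ under which $z$ lies over $u$. Then
$\sigma(f_i)$ is regular at $z$. Hence our functions have no poles. Since
$Z$ is projective they are constant, and so is every $f_i$.
\end{proof}

\begin{proposition}
\label{comparison}
There is an inclusion $k\otimes N\subseteq\cE$ for which the map
\[
k\otimes H^i(Y,N)\to H^i(Y,\cE)
\]
is bijective for $i=0$ and injective for $i=1$. In particular,
$\chi(Y,N)\geq\chi(Y,\cE)$.
\end{proposition}

\begin{proof}
Both $k\otimes N$ and $\cE$ are subsheaves of $(\pi_*\cO_X\otimes V)^G$.
Their stalks at $y$ are $k\otimes S_x$ and $L$, and \eqref{Ldef} shows that
$k\otimes S_x=L\cap(k\otimes V)$. Thus $k\otimes N$ consists exactly of the
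locally constant sections of $\cE$. In other words, the quotient
$Q=\cE/(k\otimes N)$ is a subsheaf of
$\pi_*(\cO_X/\underline{k})\otimes V$. Lemma~\ref{liouville} gives
$H^0(Y,Q)=0$. The assertions now follow from the long exact sequence of
$0\to k\otimes N\to\cE\to Q\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainquoted}]
The action of $F$ defines an $\cO_Y$-linear map $F^*\cE\to\cE$ of vector
bundles of rank $n$. Under \eqref{stalk}, its image at $y$ is the lattice
$L_1\subseteq L$. The map is therefore injective, and by
Theorem~\ref{minroot} its cokernel is a torsion coherent sheaf of length
$(q-1)\fC(N_{(y)})$ at $y$. In particular, only finitely many of the indices
are nonzero. Since $\deg F^*\cE=q\deg\cE$, we obtain
\[
(1-q)\deg\cE=(q-1)\sum_{y\in Y(k)}\fC\left(N_{(y)}\right).
\]
By Proposition~\ref{comparison} and Riemann--Roch,
\[
\chi(Y,N)\geq\chi(Y,\cE)=(1-g)n+\deg\cE
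=(1-g)n-\sum_{y\in Y(k)}\fC\left(N_{(y)}\right).\qedhere
\]
\end{proof}

\subsection{Examples}

We apply Corollary~\ref{galoisformula} to tame ramification and to one wild
case.

\begin{example}
Suppose that $I$ has order $e$ prime to $p$. Then $B=A[s]$ with $s^e=t$, and
$I$ acts on $s$ by a faithful character $\theta$. Choose a basis
$u_1,\ldots,u_n$ of $k\otimes V$ such that $I$ acts on $u_i$ by
$\theta^{-a_i}$, with $0\leq a_i<e$. The vectors $s^{a_i}u_i$ form a basis
of $\Xi$, so
\[
\fC(M)=\frac{a_1+\cdots+a_n}{e}+\dim_{\Fq}\left(V^I/S\right).
\]
A constant sheaf of rank $2$ extended by zero thus has index $2$, and a
nontrivial quadratic character has index $\frac12$. These are the values
found in subsection~4.5 of \cite{millerarxiv}.
\end{example}

\begin{example}
\label{wildexample}
Let $q=p$, and let $d>0$ be prime to $p$. The cover
$\pi\colon X\to\mathbb{P}^1$ defined by $z^p-z=t^{-d}$ is ramified only over
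$t=0$, and its group $G$ is generated by $\sigma\colon z\mapsto z+1$. Let
$V$ have basis $v_1,v_2$, with $\sigma v_1=v_1$ and $\sigma v_2=v_1+v_2$.
Put $N=(\pi_*\underline{V})^G$.

At $t=0$ we have $S=V^I$, and $D$ consists of the vectors
$av_1+b(v_2-zv_1)$ with $a,b\in K$. The valuation of $z$ is $-d/p$, which is
not an integer. So such a vector lies in $\Xi$ exactly when $a\in A$ and
$b\in t^{\lceil d/p\rceil}A$. Hence $\fC(N_{(0)})=\lceil d/p\rceil$. The
other indices vanish, and \eqref{bound} reads
\[
\chi(\mathbb{P}^1,N)\geq2-\lceil d/p\rceil.
\]
On the other hand, if $j$ is the inclusion of
$\mathbb{P}^1\smallsetminus\{0\}$, there is an exact sequence
$0\to\underline{\mathbb{F}_p}\to N\to j_!\underline{\mathbb{F}_p}\to0$,
whose last term has no cohomology. So $\chi(\mathbb{P}^1,N)=1$, and the
bound is attained precisely when $d<p$.
\end{example}

\begin{thebibliography}{99}

\bibitem{blickleint}
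M.~Blickle, \emph{The intersection homology $D$-module in finite
characteristic}, Math. Ann. \textbf{328} (2004), 425--450.

\bibitem{blicklemin}
M.~Blickle, \emph{Minimal $\gamma$-sheaves}, Algebra Number Theory
\textbf{2} (2008), 347--368.

\bibitem{colmez}
P.~Colmez, \emph{$(\varphi,\Gamma)$-modules et repr\'esentations du
mirabolique de $\mathrm{GL}_2(\mathbf{Q}_p)$}, Ast\'erisque \textbf{330}
(2010), 61--153.

\bibitem{ek}
M.~Emerton and M.~Kisin, \emph{The Riemann--Hilbert correspondence for unit
$F$-crystals}, Ast\'erisque \textbf{293} (2004).

\bibitem{fontaine}
J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux. I},
The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990, 249--309.

\bibitem{gazda}
Q.~Gazda, \emph{On the integral part of $A$-motivic cohomology},
arXiv:2201.09304.

\bibitem{lyubeznik}
G.~Lyubeznik, \emph{$F$-modules: applications to local cohomology and
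$D$-modules in characteristic $p>0$}, J. Reine Angew. Math. \textbf{491}
(1997), 65--130.

\bibitem{millerarxiv}
C.~A.~Miller, \emph{Equicharacteristic \'etale cohomology in dimension one},
arXiv:0906.4093.

\bibitem{millerant}
C.~A.~Miller, \emph{An Euler--Poincar\'e bound for equicharacteristic
\'etale sheaves}, Algebra Number Theory \textbf{4} (2010), 21--45.

\bibitem{milne}
J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem{pink}
R.~Pink, \emph{Euler--Poincar\'e formula in equal characteristic under
ordinariness assumptions}, Manuscripta Math. \textbf{102} (2000), 1--24.

\bibitem{serre}
J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en
caract\'eristique $p$}, Symposium internacional de topolog\'{\i}a
algebraica, Mexico City, 1958, 24--53.

\bibitem{wy}
M.~M.~Wood and T.~Yasuda, \emph{Mass formulas for local Galois
representations and quotient singularities. I: A comparison of counting
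functions}, Int. Math. Res. Not. (2015), no.~23, 12590--12619.

\bibitem{yasuda}
T.~Yasuda, \emph{Open problems in the wild McKay correspondence and related
fields}, arXiv:2107.07073.

\end{thebibliography}

\end{document}
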